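\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\pol}{\operatorname{pol}}
\newcommand{\ad}{\operatorname{ad}}

\title[A product formula for the regular Jack--Laurent basis]{A product formula for the regular basis of Jack--Laurent symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For non-rational $k$ the Jack--Laurent symmetric functions can have poles at $p_0=n+k^{-1}m$. Sergeev and Veselov proved that certain triangular combinations of them, with coefficients having poles of prescribed orders, are regular there and give bases of the generalised eigenspaces of the Calogero--Moser integrals. We give a short proof of this theorem, in which every coefficient is an explicit product and the order of its pole is found by counting rows of a skew diagram. We also obtain their description of the action of the integrals, for all non-rational $k$ instead of transcendental $k$ only.
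\end{abstract}

\section{Introduction}

Let $\Lambda^{\pm}$ be the algebra of polynomials in the variables $p_a$, $a\in\mathbb Z\setminus\{0\}$. The Jack symmetric functions $P_\lambda$ \cite{Ma} form a basis of its subalgebra $\Lambda^+$ generated by the $p_a$ with $a>0$. Sergeev and Veselov \cite{SV1} extended them to the {\it Jack--Laurent symmetric functions} $P_\alpha\in\Lambda^\pm$, indexed by bipartitions $\alpha=(\lambda,\mu)$. These depend on the Jack parameter $k$ and on a further parameter $p_0$, and they diagonalise the algebra $\mathcal D(k,p_0)$ of quantum Calogero--Moser--Sutherland (CMS) integrals. For $k\notin\mathbb Q$ their only possible poles in $p_0$ are at the points $p_0=n+k^{-1}m$ with $n,m\in\mathbb Z_{>0}$. For instance,
$$
P_{1,1}=p_1p_{-1}-\frac{p_0}{1+k-kp_0}
$$
has a pole corresponding to $n=m=1$.

At such a point the eigenvalues of different $P_\alpha$ may collide, which defines an equivalence relation $\sim$ on bipartitions. The main theorem of \cite{SV2} (Theorem 3.6 together with Proposition 3.8) provides regular combinations
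$$
Q_\alpha=\sum_{\beta\sim\alpha,\ \beta\subset\alpha}a_{\beta\alpha}P_\beta,\qquad a_{\alpha\alpha}=1,
$$
where $a_{\beta\alpha}$ has a pole of order equal to the number of connected components of $\alpha\setminus\beta$. The proof there is an induction, based on translation functors and on a description of the equivalence classes. It follows how a class changes when a box is removed, with separate cases according to whether a component survives, splits or disappears.

In this paper we replace the induction by one computation. Its base case in \cite{SV2} is a minimal bipartition, for which $P_{\lambda,\mu}$ is obtained from $P_{\emptyset,\mu}$ by adding the boxes of $\lambda$ row by row. We observe that the same procedure works for {\it every} bipartition, and that each $P_\beta$ is then reached along a single path. So $a_{\beta\alpha}$ is a product of Pieri coefficients, and exactly the top row of each component contributes a pole. No description of the classes, and no comparison between different classes, is needed.

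The idea of isolating terms of the Pieri formula by means of the integrals is taken from \cite{SV1,SV2}. We implement it by iterated commutators of the Hamiltonian with $p_1$, a standard tool for ordinary Jack polynomials (see e.g.\ \cite{CS,SchV}), which makes the regularity of $Q_\alpha$ evident. The outside results we use are Theorem \ref{known} below, taken from \cite{SV1}, and the classical Pieri formula. No result of \cite{SV2} is assumed.

The paper is arranged as follows. Section 2 fixes the notation and describes the equivalence relation. Section 3 contains the proof of the main theorem. In Section 4 we find the order of the pole of $P_\alpha$ and show that each generalised eigenspace is the regular representation of a tensor power of the dual numbers. The latter was proved in \cite{SV2} for transcendental $k$; here it is enough that $k\notin\mathbb Q$.

\section{Equivalence relation}

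Throughout, $k\in\mathbb C\setminus\mathbb Q$ and $n,m\in\mathbb Z_{>0}$ are fixed. Put
$$
h=m+kn-kp_0,
$$
so that the special value $p_0=n+k^{-1}m$ is $h=0$. Let $K=\mathbb C(p_0)$ and let $\mathcal O\subset K$ be the local ring of functions without a pole at $h=0$. We call the elements of $\Lambda^\pm\otimes\mathcal O$ {\it regular}. For $f\in K\setminus\{0\}$ we write $\pol f=d$ if $h^df$ is invertible in $\mathcal O$.

Partitions are identified with Young diagrams, and inclusions, unions and intersections of bipartitions are taken componentwise. Two boxes are adjacent if they share a side. For $x=(i,j)\in\mathbb Z^2$ set
$$
c(x)=j-1+k(i-1),\qquad \theta(x)=(n+1-i,\,m+1-j).
$$
Since $k\notin\mathbb Q$, the function $c$ is injective on $\mathbb Z^2$. Finally, let $p_a^*=p_{-a}$ and $\partial_a=a\,\partial/\partial p_a$. We need the following facts from Sections 2--5 of \cite{SV1}.

\begin{thm}\cite{SV1}\label{known}
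$1)$ For each $\alpha=(\lambda,\mu)$ there is a unique $P_\alpha\in\Lambda^\pm\otimes K$ which, for all large $N$, is sent by the substitution $p_0=N$, $p_a=\xi_1^a+\dots+\xi_N^a$ to the monic Jack polynomial $P_\chi(\xi_1,\dots,\xi_N)$ with
\begin{equation}\label{chi}
\chi=(\lambda_1,\lambda_2,\dots,0,\dots,0,\dots,-\mu_2,-\mu_1)\in\mathbb Z^N.
\end{equation}
In particular, $P_{\lambda,\emptyset}=P_\lambda$ and $P_{\emptyset,\mu}=P_\mu^*$ do not depend on $p_0$.

$2)$ The algebra $\mathcal D(k,p_0)$ is generated by operators $\mathcal B^{(s)}$, $s\ge1$, which are polynomial in $p_0$ and satisfy $\mathcal B^{(s)}P_\alpha=b_s(\alpha)P_\alpha$, where
$$
b_s(\alpha)=\sum_{x\in\lambda}c(x)^{s-1}+(-1)^s\sum_{y\in\mu}(c(y)+1+k-kp_0)^{s-1}.
$$

$3)$ The CMS operator
\begin{multline*}
\mathcal L=\sum_{a,b\ne0}p_{a+b}\partial_a\partial_b-k\sum_{a,b>0}(p_ap_b\partial_{a+b}-p_{-a}p_{-b}\partial_{-a-b})\\
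+\sum_{a\ne0}\bigl((1+k)a-kp_0\operatorname{sgn}a\bigr)p_a\partial_a
\end{multline*}
acts on $P_\alpha$ with eigenvalue $2b_2(\alpha)+(1+k-kp_0)(|\lambda|-|\mu|)$.
\end{thm}

Here $k=-1/\alpha$ in the notation of \cite{Ma}, and negative entries in (\ref{chi}) are allowed through the rule $P_{\chi+(1,\dots,1)}=\xi_1\cdots\xi_NP_\chi$.

Since $c(y)+1+k-kp_0=h-c(\theta(y))$, we have
\begin{equation}\label{bs}
b_s(\alpha)=\sum_{x\in\lambda}c(x)^{s-1}-\sum_{x\in\theta(\mu)}(c(x)-h)^{s-1}.
\end{equation}
Write $\alpha\sim\beta$ if $b_s(\alpha)=b_s(\beta)$ at $h=0$ for all $s$. By (\ref{bs}), the injectivity of $c$ and the Vandermonde determinant, this means that $\delta_\alpha=\delta_\beta$, where
$$
\delta_{\lambda,\mu}=\mathbf 1_\lambda-\mathbf 1_{\theta(\mu)}
$$
is the difference of indicator functions on $\mathbb Z^2$. In particular, for bipartitions $(\sigma,\tau)\subset(\lambda,\mu)$
\begin{equation}\label{crit}
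(\sigma,\tau)\sim(\lambda,\mu)\iff\theta(\lambda\setminus\sigma)=\mu\setminus\tau.
\end{equation}
In this situation the two halves of $\alpha\setminus\beta=(\lambda\setminus\sigma,\mu\setminus\tau)$ are congruent. As in \cite{SV2}, the {\it number of components} of $\alpha\setminus\beta$ is that of the skew diagram $\lambda\setminus\sigma$.

Every equivalence class is finite. Indeed, $\delta_{\lambda,\mu}$ determines $\lambda\setminus\theta(\mu)$ and $\theta(\mu)\setminus\lambda$, while $\lambda\cap\theta(\mu)$ lies in the $n\times m$ rectangle. The following finer description, due to \cite{SV2}, will be used only in Section 4.

\begin{proposition}\label{cube}
Each class $E$ has a least element $(\lambda_-,\mu_-)$ and a greatest element $(\lambda_+,\mu_+)$. If $\nu_1,\dots,\nu_r$ are the components of $\lambda_+\setminus\lambda_-$, then $E$ consists of the $2^r$ bipartitions
$$
\alpha_I=\Bigl(\lambda_-\cup\bigcup_{i\in I}\nu_i,\ \mu_-\cup\bigcup_{i\in I}\theta(\nu_i)\Bigr),\qquad I\subset\{1,\dots,r\}.
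$$
\end{proposition}

\begin{proof}
On $E$ we have $\mathbf 1_\lambda=\mathbf 1_{\theta(\mu)}+\delta$ with a fixed function $\delta$. This relation is preserved under pointwise maxima and minima, so $E$ is closed under unions and intersections, and the extreme elements exist. Let $\nu=\lambda_+\setminus\lambda_-$. By (\ref{crit}), $E$ consists of those pairs $(\lambda_-\cup S,\mu_-\cup\theta(S))$, $S\subset\nu$, which are bipartitions. The first entry is a diagram if and only if $S$ is closed under passing to upper and left neighbours in $\nu$. The second is a diagram if and only if the same holds for lower and right neighbours. Together these conditions say that $S$ is a union of components.
\end{proof}

\section{Translation operators and regular basis}

The Pieri formula in $N$ variables (\cite[Ch.~VI]{Ma}; in this form \cite[Section 3]{SV1}) reads
\begin{equation}\label{pieriN}
p_1P_\chi=\sum_q\Bigl(\prod_{r<q}\phi(z_r-z_q)\Bigr)P_{\chi+e_q},\qquad \phi(d)=\frac{(d+k)(d-k-1)}{d(d-1)}.
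\end{equation}
Here $z_r=\chi_r+k(r-1)$, $e_q$ is the $q$-th unit vector, and the sum is over those $q$ for which $\chi+e_q$ is non-increasing. Its Laurent version appears in \cite{SV1}, and the zeros and poles of the coefficients were examined in \cite{SV2}. We derive what we need directly from (\ref{pieriN}). The symbol $[A]$ means $1$ if $A$ holds and $0$ otherwise, and $\lambda_0=\infty$.

\begin{lemma}\label{pieri}
We have
\begin{equation}\label{pieriL}
p_1P_{\lambda,\mu}=\sum_xV_x(\lambda)P_{\lambda\cup x,\mu}+\sum_xU_x(\lambda,\mu)P_{\lambda,\mu\setminus\theta(x)},
\end{equation}
where the sums are over $x\in\mathbb Z^2$ such that $x$ can be added to $\lambda$, respectively $\theta(x)$ can be removed from $\mu$. Each $V_x(\lambda)$ is a non-zero constant independent of $\mu$, and $U_x(\lambda,\mu)\in K\setminus\{0\}$. If $x=(i,j)\notin\lambda$ and $i,j\ge1$, then
\begin{equation}\label{order}
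\pol U_x(\lambda,\mu)=[\lambda_i=j-1]-[\lambda_{i-1}=j-1].
\end{equation}
\end{lemma}

\begin{proof}
Note that $\phi(a-kb)$ is finite and non-zero for positive integers $a,b$. Fix an integer $l$ greater than $n$ and than the lengths of $\lambda$ and $\mu$, and apply (\ref{pieriN}) to (\ref{chi}) with $N>2l$. Adding a box $x$ to row $i$ of $\lambda$ gives the coefficient
$$
V_x(\lambda)=\prod_{r<i}\phi(\lambda_r-\lambda_i-k(i-r))\ne0.
$$
Removing $\theta(x)=(s,\mu_s)$ from $\mu$ corresponds to $q=N+1-s$. Then $z_q=-\mu_s+k(N-s)$ is the value at $p_0=N$ of $w=c(x)-h$. The factors with $N-l<r<q$ give the non-zero constant $\prod_{s<t\le l}\phi(\mu_s-\mu_t-k(t-s))$. For $l<r\le N-l$ we have $z_r=k(r-1)$, and the product telescopes to
$$
\frac{\mu_s-k(l-s)}{\mu_s-1-k(l-s+1)}\cdot\frac{k(l-1)-w-1}{kl-w}.
$$
So the coefficient is the value at $p_0=N$ of
\begin{equation}\label{U}
U_x(\lambda,\mu)=C\,\frac{k(l-1)-w-1}{kl-w}\prod_{r=1}^l\phi(\lambda_r+k(r-1)-w),
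\end{equation}
where the constant $C\ne0$ does not depend on $N$. Thus (\ref{pieriL}) holds in $N$ variables for all large $N$. Any finite set of the $p_a$, $a\neq 0$, is algebraically independent for large $N$, so (\ref{pieriL}) holds identically.

Now let $x=(i,j)$ be as in the last claim. Since $i\le n<l$, the fraction in (\ref{U}) is invertible in $\mathcal O$. The argument of the $r$-th factor $\phi$ is
$$
d=\lambda_r-j+1+k(r-i)+h.
$$
At $h=0$, the factor $d$ vanishes only for $r=i$, $\lambda_i=j-1$, and $d+k$ vanishes only for $r=i-1$, $\lambda_{i-1}=j-1$. The vanishing of $d-1$ or $d-k-1$ would require $\lambda_i=j$ or $\lambda_{i+1}=j$, which is excluded by $x\notin\lambda$.
\end{proof}

We now isolate the two terms of (\ref{pieriL}) with a given $x$. By Theorem \ref{known} the operator
$$
H=\tfrac12\Bigl(\mathcal L-(1+k-kp_0)\sum_{a\ne0}p_a\partial_a\Bigr)
$$
is polynomial in $p_0$ and satisfies $HP_\beta=b_2(\beta)P_\beta$. Fix $\alpha=(\lambda,\mu)$, and let $\Omega$ be the finite set of all $x$ that occur in the Pieri formulas for the bipartitions $\beta\subset\alpha$. For $x\in\lambda$ define
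$$
f_x(t)=\prod_{y\in\Omega\setminus\{x\}}\frac{(t-c(y))(t-c(y)+h)}{(c(x)-c(y))(c(x)-c(y)+h)},\qquad T_x=f_x(\ad H)(p_1),
$$
where $p_1$ stands for the multiplication operator and $(\ad H)X=[H,X]$. As $c$ is injective, $f_x\in\mathcal O[t]$. Hence $T_x$ takes regular elements to regular elements.

If $Hv=bv$, then $[H,X]v=(H-b)Xv$ for any operator $X$, and therefore
\begin{equation}\label{ad}
T_xv=f_x(H-b)(p_1v).
\end{equation}
By (\ref{bs}), adding $y$ to the first diagram increases $b_2$ by $c(y)$, and removing $\theta(y)$ from the second increases it by $c(y)-h$. For $y\in\Omega\setminus\{x\}$ both numbers are roots of $f_x$. Also $f_x(c(x))=1$, and $u_x=f_x(c(x)-h)$ equals $1$ at $h=0$. So for $(\sigma,\tau)\subset\alpha$
\begin{equation}\label{T}
T_xP_{\sigma,\tau}=V_x(\sigma)P_{\sigma\cup x,\tau}+u_xU_x(\sigma,\tau)P_{\sigma,\tau\setminus\theta(x)},
\end{equation}
where a term is omitted if the corresponding box cannot be added or removed.

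List the boxes $x_1,\dots,x_M$ of $\lambda$ row by row from the top, each row from left to right. Let $\lambda^x$ be the diagram formed by the boxes preceding $x$, and put
\begin{equation}\label{Q}
Q_\alpha=\Bigl(\prod_{x\in\lambda}V_x(\lambda^x)\Bigr)^{-1}T_{x_M}\cdots T_{x_1}P^*_\mu.
\end{equation}

\begin{thm}\label{main}
Let $k\notin\mathbb Q$ and let $\alpha$ be any bipartition.

$1)$ The function $Q_\alpha$ is regular at $p_0=n+k^{-1}m$, and
$$
Q_\alpha=\sum_{\beta\sim\alpha,\ \beta\subset\alpha}a_{\beta\alpha}P_\beta,
$$
where $a_{\alpha\alpha}=1$ and the order of the pole of $a_{\beta\alpha}\in K$ at this point is exactly the number of connected components of $\alpha\setminus\beta$.

$2)$ The $Q_\alpha$ form an $\mathcal O$-basis of $\Lambda^\pm\otimes\mathcal O$. For each class $E$ the values at $h=0$ of the $Q_\alpha$, $\alpha\in E$, form a basis of the corresponding generalised eigenspace $V_E\subset\Lambda^\pm$ of $\mathcal D(k,n+k^{-1}m)$.
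\end{thm}

\begin{proof}
$1)$ Regularity is clear from (\ref{Q}). Expand (\ref{Q}) by (\ref{T}), starting from $P_\mu^*=P_{\emptyset,\mu}$. At the step $x$ either $x$ is added to the first diagram or $\theta(x)$ is removed from the second. If $\nu\subset\lambda$ is the set of steps of the second kind, we arrive at
$$
\beta=(\sigma,\tau)=(\lambda\setminus\nu,\ \mu\setminus\theta(\nu)).
$$
By (\ref{crit}) we have $\beta\sim\alpha$, $\beta\subset\alpha$, and $\beta$ determines the path.

Conversely, let $\beta=(\sigma,\tau)\subset\alpha$ be equivalent to $\alpha$, and let $\nu=\lambda\setminus\sigma$. The path defined by $\nu$ passes, just before the step $x$, through
$$
\beta^x=(\sigma\cap\lambda^x,\ \mu\setminus\theta(\nu\cap\lambda^x)).
$$
This is a bipartition. Indeed, the first entry is an intersection of diagrams. The set $\nu\cap\lambda^x$ is closed under moving up and left in $\nu$, so its image under $\theta$ is closed under moving down and right in $\theta(\nu)=\mu\setminus\tau$, and removing it from $\mu$ leaves a diagram. Thus the path does occur, and
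\begin{equation}\label{a}
a_{\beta\alpha}=\prod_{x\in\lambda}V_x(\lambda^x)^{-1}\prod_{x\in\sigma}V_x(\sigma\cap\lambda^x)\prod_{x\in\nu}u_xU_x(\beta^x).
\end{equation}
In particular, $a_{\alpha\alpha}=1$. For $x=(i,j)\in\nu$ the diagram $\sigma\cap\lambda^x$ does not contain $x$ and has the same first $i$ rows as $\sigma$. So (\ref{order}) gives
$$
\pol a_{\beta\alpha}=\sum_{i}\ \sum_{\sigma_i<j\le\lambda_i}\bigl([\sigma_i=j-1]-[\sigma_{i-1}=j-1]\bigr)=\sum_i\bigl([\sigma_i<\lambda_i]-[\sigma_{i-1}<\lambda_i]\bigr).
$$
Here $\sigma_i<\lambda_i$ says that row $i$ of $\nu$ is non-empty, and $\sigma_{i-1}<\lambda_i$ says that it shares a column with row $i-1$ of $\nu$. Hence the $i$-th summand is $1$ if row $i$ is the top row of a component of $\nu$, and $0$ otherwise.

$2)$ Give $p_a$ the weight $|a|$ and write $H=H_0+\sum_{a,b>0}p_{a-b}\partial_a\partial_{-b}$. The last sum lowers the weight, while $H_0$ preserves it and satisfies
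$$
H_0(P_\sigma P_\mu^*)=H(P_\sigma)P_\mu^*+P_\sigma H(P_\mu^*)=b_2(\sigma,\mu)P_\sigma P_\mu^*.
$$
The part of $T_x$ of highest weight is $f_x(\ad H_0)(p_1)$. By (\ref{ad}) for $H_0$ and the Pieri formula for $p_1P_\sigma$, it sends $P_\sigma P_\mu^*$ with $\sigma=\lambda^x$ to $V_x(\sigma)P_{\sigma\cup x}P_\mu^*$. Therefore
$$
Q_\alpha=P_\lambda P_\mu^*+\text{regular terms of lower weight}.
$$
The products $P_\lambda P_\mu^*$ form a homogeneous basis of $\Lambda^\pm$, so the $Q_\alpha$ form an $\mathcal O$-basis of $\Lambda^\pm\otimes\mathcal O$.

By part 1) the functions $Q_\alpha$ and $P_\alpha$ with $\alpha\in E$ span the same space $W_E$ over $K$. Consequently $L_E=\bigoplus_{\alpha\in E}\mathcal OQ_\alpha$ is the set of all regular elements of $W_E$. It is preserved by each $\mathcal B^{(s)}$ and annihilated by $\prod_{\alpha\in E}(\mathcal B^{(s)}-b_s(\alpha))$. At $h=0$ the factors of this product coincide, and $\Lambda^\pm=\bigoplus_EL_E/hL_E$. Since different classes have different sequences of eigenvalues, $V_E=L_E/hL_E$.
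\end{proof}

\section{Algebra of integrals in generalised eigenspaces}

Fix a class $E$ and label its elements by the subsets $I\subset\{1,\dots,r\}$ as in Proposition \ref{cube}. By Theorem \ref{main},
$$
Q_I=\sum_{J\subset I}a_{JI}P_J,\qquad a_{II}=1,\qquad \pol a_{JI}=|I\setminus J|.
$$
Define commuting operators $t_1,\dots,t_r$ on $W_E$ by
$$
t_iP_I=h\,[i\in I]\,P_I.
$$
The next lemma is a variant of the linear system in Section 4 of \cite{SV2}. That system involves only $\mathcal B^{(2)},\dots,\mathcal B^{(r+1)}$, and transcendence of $k$ is used to show that it is non-degenerate. We allow all the $\mathcal B^{(s)}$.

\begin{lemma}\label{span}
The operators $1,t_1,\dots,t_r$ span the same $\mathcal O$-module as $1$ and the restrictions of the $\mathcal B^{(s)}$ to $W_E$. In particular, the $t_i$ preserve $L_E$.
\end{lemma}

\begin{proof}
By (\ref{bs}), on $W_E$ we have
$$
\mathcal B^{(s)}=b_s(\alpha_\emptyset)+\sum_{i=1}^rg_{si}t_i,\qquad g_{si}=\sum_{x\in\nu_i}\frac{c(x)^{s-1}-(c(x)-h)^{s-1}}{h}\in\mathcal O.
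$$
For $s\ge2$ the value of $g_{si}$ at $h=0$ is $(s-1)\sum_{x\in\nu_i}c(x)^{s-2}$. The sets $\nu_i$ are disjoint and non-empty, and the numbers $c(x)$ are distinct. So by the Vandermonde determinant the matrix of these values has rank $r$. Hence some $r\times r$ minor of $(g_{si})$ is invertible in $\mathcal O$, and we can solve for the $t_i$.
\end{proof}

Let $\varepsilon_i$ be the operator induced by $t_i$ on $V_E=L_E/hL_E$, and denote the value at $h=0$ by a bar. Since $t_i^2=ht_i$, we have $\varepsilon_i^2=0$. From the definition of $t_i$ and the equality $P_\emptyset=Q_\emptyset$,
$$
\Bigl(\prod_{i\in I}t_i\Bigr)Q_I=h^{|I|}P_I,\qquad \Bigl(\prod_{i\in I}(t_i-h)\Bigr)Q_I=(-h)^{|I|}a_{\emptyset I}Q_\emptyset.
$$
By Lemma \ref{span} the left-hand sides lie in $L_E$ and agree modulo $hL_E$. As $\pol a_{\emptyset I}=|I|$, we obtain
\begin{equation}\label{key}
\Bigl(\prod_{i\in I}\varepsilon_i\Bigr)\overline{Q}_I=\overline{h^{|I|}P_I}=\gamma_I\,\overline{Q}_\emptyset\ne0
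\end{equation}
for some $\gamma_I\in\mathbb C\setminus\{0\}$. This gives Corollary 3.7 of \cite{SV2}, together with the leading term of the pole.

\begin{corollary}
The function $P_I$ has a pole of order exactly $|I|$ at $p_0=n+k^{-1}m$. Its leading Laurent coefficient is proportional to the value at this point of $P_\emptyset$, the function of the least element of the class.
\end{corollary}

If $\lambda$ and $\mu$ lie in the $n\times m$ rectangle, then $(\lambda\setminus\theta(\mu),\mu\setminus\theta(\lambda))$ is a bipartition, and it is the least one in the class. So in this case the order of the pole of $P_{\lambda,\mu}$ is the number of components of $\lambda\cap\theta(\mu)$.

\begin{thm}\label{dual}
For every $k\notin\mathbb Q$ the image of $\mathcal D(k,n+k^{-1}m)$ in $\operatorname{End}V_E$ is isomorphic to
$$
\mathfrak A_r=\mathbb C[\varepsilon_1,\dots,\varepsilon_r]/(\varepsilon_1^2,\dots,\varepsilon_r^2),
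$$
and $V_E$ is its regular representation.
\end{thm}

\begin{proof}
By Lemma \ref{span} the image is generated by the operators $\varepsilon_i$, so it is a quotient of $\mathfrak A_r$. We finish with the socle argument of \cite{SV2}, credited there to Etingof. Let $v=\overline Q_{\{1,\dots,r\}}$. Every non-zero ideal of $\mathfrak A_r$ contains $\varepsilon_1\cdots\varepsilon_r$, and $\varepsilon_1\cdots\varepsilon_rv\ne0$ by (\ref{key}). Hence the map $\mathfrak A_r\to V_E$, $a\mapsto av$, is injective. Both spaces have dimension $2^r$, so it is an isomorphism of modules. In particular, the action of $\mathfrak A_r$ is faithful.
\end{proof}

\section{Concluding remarks}

The conditions in Theorem \ref{main} do not determine $Q_\alpha$ uniquely, and we do not claim that (\ref{Q}) coincides with the function constructed in \cite{SV2}. For our choice all the coefficients are products of linear factors in $p_0$ and their inverses, as (\ref{U}) and (\ref{a}) show.

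Sergeev \cite{S} proved an analogue of Theorem \ref{dual} for the deformed CMS system related to $\mathfrak{gl}(n,m)$, again for transcendental $k$. It would be natural to try Lemma \ref{span} in that setting; we have not done so here.

\begin{thebibliography}{9}

\bibitem{CS} H. Chen, S. Sahi, {\it Differential equations for Macdonald's hypergeometric series.} arXiv:2510.10875.

\bibitem{Ma} I.G. Macdonald, {\it Symmetric functions and Hall polynomials.} 2nd edition, Oxford Univ. Press, 1995.

\bibitem{SchV} O. Schiffmann, E. Vasserot, {\it Cherednik algebras, W-algebras and the equivariant cohomology of the moduli space of instantons on $\mathbb A^2$.} Publ. Math. IH\'ES {\bf 118} (2013), 213--342.

\bibitem{S} A.N. Sergeev, {\it Super Jack--Laurent polynomials.} arXiv:1712.06266.

\bibitem{SV1} A.N. Sergeev, A.P. Veselov, {\it Jack--Laurent symmetric functions.} Proc. London Math. Soc. {\bf 111} (2015), 63--92; arXiv:1310.2462.

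\bibitem{SV2} A.N. Sergeev, A.P. Veselov, {\it Jack--Laurent symmetric functions for special values of parameters.} Glasgow Math. J. {\bf 58} (2016), 599--616; arXiv:1401.3802. Statement numbers refer to the arXiv version.

\end{thebibliography}

\end{document}
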